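\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dg}{\operatorname{dig}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\dimH}{\dim_{\operatorname{Hausdorff}}}
\newcommand{\dimP}{\dim_{\operatorname{Packing}}}
\newcommand{\dimA}{\dim_{\operatorname{Assouad}}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Thm}[Th]{Theorem}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Fact}[Th]{Fact}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Q}[Th]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}
\title{Fractals without the independence property}
\author{Claude}
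\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible topological, Hausdorff and Assouad dimensions of a closed set definable in an NIP expansion of $(\R,<,+)$. The only constraint imposed by NIP is that the Assouad dimension is an integer. In particular, there is a compact nowhere dense $E\subseteq\R$ of Hausdorff dimension one such that $(\R,<,+,E)$ is NIP, and hence does not interpret the monadic second-order theory of one successor. This answers two questions of Hieronymi and Walsberg. The set $E$ can be taken to have positive $h$-Hausdorff measure for any given gauge $h$ with $h(t)/t\to\infty$, which is optimal. We also construct an NIP expansion of the real field by an uncountable compact nowhere dense set.
\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the study of how the geometry of definable sets constrains the model theory of expansions of the real line (see \cite{FKMS,FHW,HM,HW-Monadic,HW,Wal}). We address the following problem:
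\begin{center}
\emph{Which failures of dimension coincidence force model-theoretic wildness?}
\end{center}
Let $\mathcal R$ be a first-order expansion of $(\R,<,+)$, and let $\mathcal B$ be $(\mathcal P(\N),\N,\in,+1)$, the standard model of the monadic second-order theory of one successor. A structure that interprets a model of this theory has the independence property (IP). Structures without IP are called NIP. Writing $\dim$ for topological dimension, every nonempty $X\subseteq\R^n$ satisfies
\begin{equation}\label{eq:dims}
0\le\dim X\le\dimH X\le\dimP X\le\dimA X\le n.
\end{equation}
A point of $X$ is \textbf{$\mathbf{C^k}$-smooth} if $X$ agrees with a $C^k$-submanifold near that point, and \textbf{affine} if $X$ agrees with an affine subspace near it. Our starting point is the following result.

\begin{Fact}[{Hieronymi and Walsberg \cite[Theorems A and B]{HW}}]\label{fact:HW}
Suppose $\mathcal R$ defines a nonempty closed $X\subseteq\R^n$ with one of these properties:
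\begin{itemize}
\item[(i)] for some $k$, the $C^k$-smooth points are not dense in $X$;
\item[(ii)] $X$ is bounded, its affine points are not dense, and $\dim X<\dimA X$;
\item[(iii)] $X$ has no affine points and $\dim X<\dimP X$.
\end{itemize}
Then $\mathcal R$ defines an isomorphic copy of $\mathcal B$.
\end{Fact}

Each case assumes that $X$ is locally irregular. Hieronymi and Walsberg ask whether Mandelbrot's condition $\dim X<\dimH X$ is enough by itself \cite[Question 1.4]{HW}. They also ask whether an uncountable nowhere dense subset of $\R$ must generate a copy of $\mathcal B$, or at least IP \cite[Question 1.5]{HW}. Our first theorem answers these questions negatively. It also says exactly when the topological, Hausdorff and Assouad dimensions of a set force IP.

\begin{thmA}
Let $n\ge1$.
\begin{itemize}
\item[(i)] If $\mathcal R$ defines a nonempty subset of $\R^n$ whose Assouad dimension is not an integer, then $\mathcal R$ has IP.
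\item[(ii)] Let $0\le d\le s\le a\le n$, where $d,a$ are integers and $s$ is real. Then there is a compact $X\subseteq\R^n$ such that $(\R,<,+,X)$ is NIP and
\[
\dim X=d,\qquad \dimH X=s,\qquad \dimA X=a.
\]
\end{itemize}
\end{thmA}

Statement (i) has a weaker conclusion than Fact~\ref{fact:HW}, but it assumes nothing about smooth or affine points, and the set need not be closed or bounded. By \eqref{eq:dims}, statement (ii) realizes every triple of dimensions that (i) leaves open. It shows that the hypotheses on affine points in Fact~\ref{fact:HW} cannot be removed. The closest earlier examples are the compact nowhere dense sets of positive Hausdorff dimension in \cite[Section 7.2]{HW}. These were shown to generate no dense $\omega$-orderable set, a tameness condition that does not exclude $\mathcal B$.

Our examples can be made as large as possible on the finer scale of Hausdorff measures $\mathcal H^h$.

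\begin{thmB}
Let $0\le d<n$ be integers and let $h$ be a gauge function. The following are equivalent:
\begin{itemize}
\item[(i)] $(\R,<,+,X)$ defines an isomorphic copy of $\mathcal B$ for every closed $X\subseteq\R^n$ with $\dim X=d$ and $\mathcal H^h(X)>0$;
\item[(ii)] $(\R,<,+,X)$ has IP for every such $X$;
\item[(iii)] $\liminf_{t\to0^+}h(t)/t^n<\infty$.
\end{itemize}
\end{thmB}

Condition (iii) forces $X$ to have positive Lebesgue measure, and then (i) follows from \cite{FHW,HW-Monadic}. The new implication is from (ii) to (iii).

Such examples do not exist over richer base structures. Let $X$ be nonempty, closed and definable. Fornasiero, Hieronymi and Walsberg \cite[Theorem A]{FHW} show that $\mathcal R$ defines all compact sets if it defines multiplication by every real scalar and $\dim X<\dimH X$. For expansions of the real field, Hieronymi and Miller \cite[Theorem A]{HM} need only $\dim X<\dimA X$. Uncountability, however, is compatible with NIP even over the field.

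\begin{thmC}
There is an uncountable, compact and nowhere dense $F\subseteq\R$ such that $(\R,<,+,\cdot,F)$ is NIP.
\end{thmC}

Walsberg \cite[Section 2.1]{Wal} asked whether an NIP expansion of $(\R,<,+)$ can define a nowhere dense set that is uncountable, or has infinite Cantor--Bendixson rank, and expected that it can. And\'ujar Guerrero \cite[Proposition 9.5 and Question 9.6]{AG} ruled out sets of order type $\omega^\omega$, and asked whether some $\mathrm{NTP}_2$ expansion of $(\R,<,+)$ has an open core that is not d-minimal. As $F$ is not a finite union of discrete sets, Theorem C answers these questions affirmatively.

Here is the idea of the construction. The perfect kernel of an uncountable compact nowhere dense subset of $\R$ is a Cantor set, so by Fact~\ref{fact:HW}(i) it must not be definable. We surround it with countable sets of growing Cantor--Bendixson rank, so that each formula confuses the kernel with the pieces of large finite rank. Large dimension comes from expansions with very many digits at each place, as in Erd\H{o}s and Volkmann \cite{EV}. Comparing digits in unrelated parts of the set would produce IP. We prevent this by letting the order of magnitude of the $n$th digit encode the first $n-2$ digits.

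Theorem A(i) is proved in Section~\ref{sec:assouad}. Sections~\ref{sec:tree}--\ref{sec:digits} construct the tree of digit sequences and show that it is NIP. Sections~\ref{sec:line} and~\ref{sec:field} embed it in $\R$. We leave two questions open.

\begin{Q}
Does every nonempty set definable in an $\mathrm{NTP}_2$ expansion of $(\R,<,+)$ have integer Assouad dimension?
\end{Q}

\begin{Q}
Let $\alpha$ be irrational. Can an NIP expansion of $(\R,<,+,x\mapsto\alpha x)$ define a closed set $X$ with $\dim X<\dimH X$?
\end{Q}

\section{Conventions, notation and background}

\subsection{Conventions and notation}
Distances in $\R^n$ refer to the $\ell_\infty$-norm. The \textbf{Assouad dimension} of $X$ is the infimum of all $\alpha$ for which there is a $C$ such that, for all $0<r\le R$, every $r$-separated subset of $X$ contained in a ball of radius $R$ has at most $C(R/r)^\alpha$ elements. A \textbf{gauge function} is a continuous nondecreasing $h:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We use the mass distribution principle: if a probability measure on $X$ gives every set of sufficiently small diameter $t$ mass at most $h(t)$, then $\mathcal H^h(X)\ge1$. See \cite{Falconer,Fraser} for these notions.

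The \textbf{$q$-type} of a tuple of integers is the set of formulas of quantifier rank at most $q$ that it satisfies in $(\Z,<,+)$, with $+$ treated as a ternary relation. There are finitely many $q$-types of tuples of each length. If $a$ and $a'$ have the same $(q+1)$-type, then for every $e\in\Z$ there is $e'\in\Z$ such that $(a,e)$ and $(a',e')$ have the same $q$-type.

\subsection{Background}
The structure $(\Z,<,+)$ is NIP, and it eliminates quantifiers after adding $0$, $1$, subtraction and congruences. By B\"uchi \cite{Buchi}, it defines every subset of $\N^l$ that is definable in the monadic second-order logic of $(\N,<)$.

Our reference for NIP is Simon \cite{Simon}. O-minimal structures are NIP, and NIP is preserved under interpretations. It suffices to check NIP for formulas $\varphi(y;x)$ in which $y$ is a single variable. By the Sauer--Shelah lemma, a formula $\varphi$ is NIP if and only if the number of $\varphi$-types over a finite set is bounded by a polynomial in the size of the set.

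\begin{Fact}[{Poizat, see \cite[Chapter 2]{Simon}}]\label{fact:coheir}
Let $N_0$ be a countable elementary substructure of an NIP structure $N$ in a countable language. Then at most $2^{\aleph_0}$ types over $N$ in a given countable tuple of variables are finitely satisfiable in $N_0$.
\end{Fact}

Let $\mathcal M$ be a structure and $E$ a subset of its universe. The \textbf{induced structure} on $E$ has as relations the traces of the sets $\emptyset$-definable in $\mathcal M$. A formula of $(\mathcal M,E)$ is \textbf{bounded} if it consists of a string of quantifiers over $E$ followed by a formula of $\mathcal M$.

\begin{Fact}[{Chernikov and Simon \cite[Corollary 2.5]{CS}}]\label{fact:CS}
Suppose that $\mathcal M$ and the induced structure on $E$ are NIP, and that every formula is equivalent in $(\mathcal M,E)$ to a bounded one. Then $(\mathcal M,E)$ is NIP.
\end{Fact}

\begin{Fact}[{\cite[Theorem D]{FHW} and \cite[Theorem A]{HW-Monadic}}]\label{fact:null}
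If $\mathcal R$ defines a closed subset of $\R^n$ with empty interior and positive Lebesgue measure, then $\mathcal R$ defines an isomorphic copy of $\mathcal B$.
\end{Fact}

\section{Assouad dimension in NIP structures}\label{sec:assouad}

In this section $X\subseteq\R^n$ is nonempty, $k$ is the integer part of $\dimA X$, and $\varphi(y;v,r)$ is the formula $\operatorname{dist}(y+v,X)<r$. We first show that points from which $X$ looks the same lie close to a $k$-plane.

\begin{Lem}\label{lem:flat}
There is a constant $c\ge1$, depending only on $n$, such that for every integer $M\ge2$ there are $\varepsilon>0$ and a finite $V\subseteq\R^n$ with the following property. Let $t>0$, and let $Y\subseteq X$ have diameter at most $t$. If for each $v\in V$ the truth value of $\varphi(y;tv,t\varepsilon)$ is constant on $Y$, then $Y$ is a union of at most $cM^k$ sets of diameter at most $t/M$.
\end{Lem}

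\begin{proof}
Take $\alpha<k+1$ and $C$ as in the definition of Assouad dimension. Choose an integer $K\ge1$ so large that $K^{k+1}>C(2MR)^\alpha$, where $R:=(k+1)K$. Set $\varepsilon:=1/(8MR)$. Let $V$ be a finite set such that every point of $[-R,R]^n$ has distance less than $\varepsilon$ from $V$. The same $\alpha$ and $C$ work for all dilates of $X$, so we may assume $t=1$.

Fix $y_0\in Y$. It suffices to show that $Y-y_0$ lies in the $1/M$-neighbourhood of a linear subspace of dimension at most $k$. Suppose not. Then we can successively choose $y_1,\dots,y_{k+1}\in Y$ such that $z_i:=y_i-y_0$ has distance at least $1/M$ from the span of $z_1,\dots,z_{i-1}$. The points $\sum_i m_iz_i$ with $m\in\Z^{k+1}$ are then $1/M$-separated.

Let $x\in X$ with $\|x-y_0\|\le R$, and pick $v\in V$ with $\|x-y_0-v\|<\varepsilon$. Then $\varphi(y_0;v,\varepsilon)$ holds, and hence so does $\varphi(y_i;v,\varepsilon)$. Thus for each $i$ the set $X$ has a point within $2\varepsilon$ of $x+z_i$.

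Start at $y_0$ and apply this at most $(k+1)(K-1)$ times. For every $m\in\{0,\dots,K-1\}^{k+1}$ we obtain a point of $X$ within $2\varepsilon R=1/(4M)$ of $y_0+\sum_im_iz_i$. All points that occur have distance less than $R$ from $y_0$. This gives $K^{k+1}$ points of $X$ that are $1/(2M)$-separated and lie in a ball of radius $R$, contradicting the choice of $K$.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
Suppose that $\varphi$ is NIP. Fix $M\ge2$, and take $\varepsilon$ and $V$ from Lemma~\ref{lem:flat}. Let $U$ be a ball of diameter $t$, and let $N\ge1$. Partition $X\cap U$ according to the truth values of
\[
\varphi(y;tM^{-j}v,tM^{-j}\varepsilon)\qquad(v\in V,\ 0\le j<N).
\]
By the Sauer--Shelah lemma there are at most $C'N^D$ classes, where $C'$ and $D$ do not depend on $U$ or $N$. Applying Lemma~\ref{lem:flat} at the scales $t,t/M,\dots,t/M^{N-1}$ in turn, we cover each class by at most $(cM^k)^N$ sets of diameter at most $tM^{-N}$. Hence $\dimA X\le k+\log c/\log M$. Letting $M\to\infty$ gives $\dimA X=k$.
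\end{proof}

\section{A ranked tree}\label{sec:tree}

Fix a function $\gamma:(0,1)\to(0,\infty)$ with $\gamma(t)\to\infty$ as $t\to0$.

For finite or infinite sequences of positive integers, $|x|$ is the length of $x$, $x|_n$ is its initial segment of length $n$, and $x\wedge y$ is the longest common initial segment of $x$ and $y$. We write $x\sqsubseteq y$ if $x$ is an initial segment of $y$, and $we$ for $w$ followed by the integer $e$. The last entry $\dg u$ of a nonempty finite sequence $u$ is its \textbf{digit}. Let $\prec$ order the finite sequences first by length and then lexicographically.

We construct a tree $T$ with finite levels $T_n$, whose elements we call \textbf{nodes}. We simultaneously define a \textbf{rank} $\rk:T\to\{1,2,\dots,\infty\}$ and a $\prec$-increasing function $A:T\to\N$. Let $T_0:=\{\emptyset\}$ and $T_1:=\{(1)\}$, and give both nodes rank $\infty$. Set $B_1:=C_1:=1$, and for $n\ge2$ set
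\[
\theta_n:=4(n!)^2,\qquad C_n:=\theta_n^{|T_{n-2}|},\qquad D_n:=\prod_{l=2}^n4lC_l.
\]

Let $n\ge2$. Suppose that $T_0,\dots,T_{n-1}$ and their ranks are defined, and that $A$ is defined on nodes of length less than $n-2$. Note that $D_{n+1}$ is already determined. Choose an integer $B_n>B_{n-1}C_{n-1}$ such that
\begin{equation}\label{eq:growth}
\gamma(t)\ge2D_{n+1}\quad\text{whenever }0<t\le1/B_n.
\end{equation}
If $v$ is the $j$th element of $(T_{n-2},\prec)$, counting from $1$, set $A(v):=B_n\theta_n^j$. Let $A^-(v)$ be the value of $A$ at the $\prec$-predecessor of $v$ in $T$, with $A^-(\emptyset):=1$. Then
\begin{equation}\label{eq:A}
\theta_n\mid A(v),\qquad \theta_nA^-(v)\le A(v),\qquad B_n\theta_n\le A(v)\le B_nC_n.
\end{equation}
Let $W(v)$ be the set of integers in $(A^-(v),A(v)]$. These sets are pairwise disjoint. For $e\in W(v)$, let $\rho(e)$ be the largest $k\ge1$ such that
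\[
k!\mid e\quad\text{and}\quad kA^-(v)<e\le A(v)/k.
\]
By \eqref{eq:A}, $\rho(A(v)/k)=k$ for $1\le k\le n$.

Let $w\in T_{n-1}$ have parent $v$. Its children are defined as follows.
\begin{itemize}
\item If $\rk w=\infty$, they are all $we$ with $e\in W(v)$. The rank of $we$ is $\infty$ if $\rho(e)\ge n$, and $\rho(e)$ otherwise.
\item If $\rk w=k$ with $1<k<\infty$, they are all $we$ with $e\in W(v)$. The rank of $we$ is $k$ if $e=A(v)/k$, and $\min\{\rho(e),k-1\}$ otherwise.
\item If $\rk w=1$, the only child has digit $A(v)$ and rank $1$.
\end{itemize}
This completes the construction. By induction, finite ranks on $T_n$ are less than $n$. If $u$ has grandparent $v$, we call $\fr u:=(A^-(v),A(v))$ the \textbf{frame} of $u$.

\begin{Lem}\label{lem:rank}
Let $n\ge2$, and let $u\in T_n$ have parent $w$ and grandparent $v$.
\begin{enumerate}
\item $\rk u\le\rk w$. If $\rk u=\rk w=k<\infty$, then $\dg u=A(v)/k$.
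\item $\rho(\dg u)\ge\min\{\rk u,n\}$.
\item If $K\le n$ and $K<\rk w$, then $\min\{\rk u,K\}=\min\{\rho(\dg u),K\}$.
\item $w$ has a child of rank $\rk w$. If $\rk w=\infty$, it has at least $B_n$ such children.
\end{enumerate}
\end{Lem}

\begin{proof}
All but the last assertion follow from the definition and the equality $\rho(A(v)/k)=k$. By \eqref{eq:A}, the interval $(A(v)/(2n),A(v)/n]$ contains $A(v)/(2n\cdot n!)\ge B_n$ multiples of $n!$, and $\rho\ge n$ on each of them.
\end{proof}

Let $[T]$ be the compact space of infinite branches of $T$. We call the elements of $P:=T\cup[T]$ \textbf{points}.

\section{Regular relations on the tree}\label{sec:regular}

We first study a structure on $P$ in which digits can only be compared between siblings. We reduce it to the monadic theory of $(\N,<)$, in the manner of Feferman and Vaught \cite{FV}.

\begin{Lem}\label{lem:labels}
There are integers $2\le K_q<L_q$, both strictly increasing in $q\in\N$, and integers $q^*\ge q$ with the following properties. Set $\rk_q:=\min\{\rk,K_q\}$, and let the \textbf{label} of a node $u$ consist of $\rk_qu$ and the $q$-type of $(\fr u,\dg u)$. Let $w,w'$ be nodes of length at least $L_q$.
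\begin{enumerate}
\item Suppose $\min\{\rk w,K_q+1\}=\min\{\rk w',K_q+1\}$. Let $f,f'$ be the frames of the children of $w,w'$, and let $(f,e)$ and $(f',e')$ have the same $q^*$-type. If $we$ is a node, then $w'e'$ is a node with the same label.
\item If $u$ is a child of $w$ and $\rk_qu=\rk_qw$, then the label of $u$ depends only on $\rk_qu$.
\item If $\rk_qw=\rk_qw'$, then the same labels occur among the children of $w$ and of $w'$.
\end{enumerate}
\end{Lem}

\begin{proof}
By quantifier elimination, the conditions
\[
m\mid a,\quad m\mid b,\quad m\mid e,\quad m<a,\quad ma<e,\quad me\le b\qquad(m\ge1)
\]
determine a complete type of $(a,b,e)$ in the theory of $(\Z,<,+)$. By compactness, for all large $K$ the conditions with $m<K$ determine a $q$-type, which we call generic. Fix such a $K=K_q$. Choose $q^*\ge q$ such that the $q^*$-type of $(a,b,e)$ decides $k!\mid e$, $ka<e$, $ke\le b$ and $ke=b$ for all $k\le K$.

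Likewise, the conditions $m\mid a$, $m\mid b$, $m<a$, $ma<b$ for $m\ge1$ determine a complete type of $(a,b)$. By \eqref{eq:A}, for all large $L$ the frames of the nodes of length greater than $L$ consist of multiples of $K!$ and share one $(q^*+1)$-type. Fix such an $L=L_q>K$. By Lemma~\ref{lem:rank}(2), $(\fr u,\dg u)$ is generic whenever $|u|>L$ and $\rk u\ge K-1$.

Statement (1) follows from the definition of $T$ if $\rk w\le K$, and from Lemma~\ref{lem:rank}(3) otherwise.

In (2), the type is generic if $\rk_qu=K$. If $\rk u=k<K$ and $\fr u=(a,b)$, then $\dg u=b/k$. The $q$-type of $(a,b,b/k)$ is determined by the $(q^*+1)$-type of $(a,b)$.

For (3), note that for every $e$ there is an $e'$ such that $(f,e)$ and $(f',e')$ have the same $q^*$-type. So if $\rk w=\rk w'<K$, we are done by (1). Suppose both ranks are at least $K$. By Lemma~\ref{lem:rank}(3), the children of rank $k<K-1$ are those whose digit $e$ has $\rho(e)=k$, and these are matched in the same way. All other children have generic type. Both $w$ and $w'$ have a child of rank at least $K$. Both also have a child of rank $K-1$, whose digit is the second entry of its frame divided by $K-1$.
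\end{proof}

\begin{Def}
Let $x\in P^m$, $n\in\N$ and $J:=\{j:|x_j|\ge n\}$. If $n\le L_q$, the \textbf{letter} $\sigma_q(x,n)$ consists of $n$ and $(x_j|_n)_{j\in J}$. If $n>L_q$, it consists of
\begin{itemize}
\item the set $J$ and the numbers $\rk_q(x_j|_n)$ for $j\in J$,
\item the partition of $J$ according to the parent of $x_j|_n$,
\item for each class $I$, the $q$-type of $(f,(\dg(x_j|_n))_{j\in I})$, where $f$ is the common frame of these nodes.
\end{itemize}
The \textbf{$q$-trace} of $x$ is the word $(\sigma_q(x,n))_{n\in\N}$ over this finite alphabet. A subset of $P^m$ is \textbf{regular} if, for some $q$, it consists of the tuples whose $q$-trace satisfies a given monadic second-order sentence. Let $\cT_0$ be the structure on $P$ whose relations are the regular sets.
\end{Def}

The language of $\cT_0$ is countable. The following are regular: equality, $T$, $\sqsubseteq$, $\prec$, $|x|\le|y|$, each singleton in $T$, and the set of nodes of rank $k$ for each finite $k$. For each formula $\psi$ of $(\Z,<,+)$, so is the relation
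\begin{equation}\label{eq:local}
u_1,\dots,u_m\text{ have the same parent and }\psi(\fr u_1,\dg u_1,\dots,\dg u_m).
\end{equation}

\begin{Lem}\label{lem:qe}
Every relation that is $\emptyset$-definable in $\cT_0$ is regular.
\end{Lem}

\begin{proof}
If $q\le p$, then $\sigma_p(x,n)$ determines $\sigma_q(x',n)$ for every subtuple $x'$ of $x$. So the regular sets are closed under Boolean operations, permutations of coordinates and products with $P$. It remains to treat projections.

Fix $q$ and set $p:=q^*+1$. Let $x\in P^m$, and let $s$ be an infinite word in the alphabet of $q$-traces of $(m+1)$-tuples. Call $s$ \emph{compatible} with $x$ if $s_0$ is the unique letter of level $0$, and for every $n$ there are $x'\in P^m$, $y'\in P$ and $n'\in\N$ such that
\[
\sigma_p(x',n'+i)=\sigma_p(x,n+i),\qquad\sigma_q((x',y'),n'+i)=s_{n+i}\qquad(i=0,1).
\]
This is a condition on consecutive letters of $s$ and of the $p$-trace of $x$. Quantification over $s$ is monadic. So it suffices to show that the compatible words are exactly the $q$-traces of the tuples $(x,y)$ with $y\in P$. Such traces are clearly compatible.

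Let $s$ be compatible. We build nodes $\emptyset=y_0\sqsubseteq y_1\sqsubseteq\cdots$ with $|y_n|\le n$ and $\sigma_q((x,y_n),i)=s_i$ for all $i\le n$. Their union is the required $y$. Given $y_n$, take $x',y',n'$ as above. If $|y'|\le n'$, let $y_{n+1}:=y_n$. Otherwise $s_n$ shows that $|y_n|=n$. If $n<L_q$, then $n'=n$ and we take $y_{n+1}:=y'|_{n+1}$.

Suppose $n\ge L_q$, so that $n'\ge L_q$. Let $I$ be the set of $j$ such that $x_j$ properly extends $y_n$. It is also the set of $j$ such that $x'_j$ properly extends $y'|_{n'}$. If $I$ is empty, use Lemma~\ref{lem:labels}(3) to choose a child $y_{n+1}$ of $y_n$ with the label of $y'|_{n'+1}$.

If $I$ is nonempty, then $\rk_py_n=\rk_p(y'|_{n'})$. Let $c$ list the frame and the digits of the nodes $x_j|_{n+1}$ with $j\in I$, and define $c'$ from $x'$ and $n'$ in the same way. As $c$ and $c'$ have the same $p$-type, there is an $e$ such that $(c,e)$ and $(c',\dg(y'|_{n'+1}))$ have the same $q^*$-type. By Lemma~\ref{lem:labels}(1), $y_{n+1}:=y_ne$ is a node and gives the letter $s_{n+1}$.
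\end{proof}

\begin{Prop}\label{prop:T0}
$\cT_0$ is NIP.
\end{Prop}

\begin{proof}
Let $R\subseteq P^m\times P$ be regular, as witnessed by $q$, and let $S\subseteq P$ be finite and nonempty. By Lemma~\ref{lem:qe}, it suffices to bound the number of sets $\{x\in S^m:(x,y)\in R\}$, for $y\in P\setminus S$, by a polynomial in $|S|$.

Call a level $n$ \emph{critical} for a set or tuple of points if one of the following holds:
\begin{itemize}
\item $n\le L_q$;
\item $n=|z\wedge z'|+1$ for two of the points $z,z'$, possibly equal;
\item $\rk_q(z|_n)<\rk_q(z|_{n-1})$ for one of the points $z$.
\end{itemize}
At a level that is not critical for a tuple, the set $J$, the equalities between the initial segments, and their values of $\rk_q$ are the same as at the preceding level. By Lemma~\ref{lem:labels}(2), the letter at such a level is determined by the letter at the last critical level before it.

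Once the letters at the critical levels are fixed, membership in $R$ is therefore a monadic second-order condition on the increasing list of these levels. This condition is definable in $(\Z,<,+)$. Hence there are $l$ and $p\ge q$, depending only on $R$, such that $(x,y)$ has at most $l$ critical levels, and such that the $p$-type of their list and the letters at these levels determine whether $(x,y)\in R$.

Let $\Gamma$ be the set of critical levels of $S$. Let $\Lambda\subseteq\Z$ consist of $\Gamma$ and the digits and frame entries of the nodes $z|_n$ with $z\in S$ and $n\in\Gamma$. Then $|\Lambda|=O(|S|^3)$. Given $y\in P\setminus S$, choose $x^*\in S$ with $|x^*\wedge y|$ maximal, and set $n^*:=|x^*\wedge y|+1$. Let $c$ list $n^*$, the critical levels of $y$, and $\dg(y|_{n^*})$ if $|y|\ge n^*$. The length of $c$ is bounded. The \emph{record} of $y$ consists of
\begin{itemize}
\item $x^*$, the letter $\sigma_q((x^*,y),n^*)$, and the letters of $y$ at its critical levels,
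\item the $p$-type of $(c,b)$ for each $b\in\Lambda^{l+m+2}$.
\end{itemize}
Since $(\Z,<,+)$ is NIP, there are polynomially many records. We check that the record determines whether $(x,y)\in R$ for each $x\in S^m$.

We have $|x_j\wedge y|=\min\{|x_j\wedge x^*|,n^*-1\}$. So the critical levels of $(x,y)$ occur in $\Gamma$ or in $c$, and the record determines the $p$-type of their list. Let $n$ be one of them. The record gives the position of $n$ relative to $\Gamma$ and $c$, and so determines $\sigma_q((x,x^*),n)$ and $\sigma_q(y,n)$. If $n<n^*$, the first of these equals $\sigma_q((x,y),n)$. If $n>n^*$, then no $x_j|_n$ has the same parent as $y|_n$, so the two together determine $\sigma_q((x,y),n)$. They also do so if $n\le L_q$ or $n>|y|$.

In the remaining case $n=n^*$, and $x_j|_n$ has the same parent as $y|_n$ exactly when $|x_j|\ge n$ and $|x_j\wedge x^*|\ge n-1$. If $n\in\Gamma$, the frame and digits of these nodes lie in $\Lambda$, so the required $q$-type is recorded. If $n\notin\Gamma$, these nodes all equal $x^*|_n$, and the required $q$-type is given by $\sigma_q((x^*,y),n^*)$.
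\end{proof}

\section{Adding the digits}\label{sec:digits}

Set $A(x):=\dg x:=0$ for $x\in[T]$, and $\dg\emptyset:=0$. Consider the two-sorted structures
\[
\cT_1:=(\cT_0,(\Z,<,+),A),\qquad\cT:=(\cT_1,\dg).
\]
The aim of this section is the following result.

\begin{Thm}\label{thm:T}
$\cT$ is NIP.
\end{Thm}

We work in a $\kappa$-saturated elementary extension of $\cT$ all of whose reducts are strongly $\kappa$-homogeneous, where $\kappa>2^{\aleph_0}$. ``Small'' means of size less than $\kappa$. Points, nodes and integers are now elements of this extension, while $\N$ and $\Z$ keep their usual meaning. A node has rank $\infty$ if it does not have rank $k$ for any $k\in\N$. Letters at the level of a given node are definable in $\cT_0$, so they make sense here. By Lemma~\ref{lem:qe} and transfer, two tuples with the same letters at all levels, for all $q\in\N$, have the same $\cT_0$-type.

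For integers $a,b$, write $a\ll b$ if $m|a|<|b|$ for all $m\in\N$. Write $a\asymp b$ if neither $a\ll b$ nor $b\ll a$. The \textbf{block} of a node is the set of nodes at finite distance from it in the order $\prec$. Let $\lambda(a)$ be the $\prec$-least node $v$ with $|a|\le A(v)$. By \eqref{eq:A}, if $v$ is nonstandard, then $A^-(v)\ll A(v)$ and $A(v)$ is divisible by every positive $m\in\N$. Hence $a\asymp b$ implies that $\lambda(a)$ and $\lambda(b)$ lie in the same block.

\subsection{The structure $\cT_1$}
The argument here is of the kind used for sparse predicates in Presburger arithmetic; compare Point \cite{Point}. For a set $X$ of points and integers, let $X_P$ and $X_Z$ be its two parts. We say that $X$ is \textbf{weakly closed} if $X_Z$ is a group containing $1$, $X_P$ contains the block of each of its nodes, and $X$ is closed under $A$ and $\lambda$. Such a set contains all standard nodes.

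Let $X$ be weakly closed, and let $Q$ be a set of points containing the block of each of its nodes. Let $X[Q]$ consist of $X_P\cup Q$ and the group generated by $X_Z\cup A(Q)$. Its integers have the form
\begin{equation}\label{eq:sum}
z+c_1A(t_1)+\dots+c_lA(t_l),
\end{equation}
with $z\in X_Z$, $c_i\in\Z\setminus\{0\}$ and distinct nodes $t_i\in Q\setminus X$. No two of these summands are $\asymp$, since $z\asymp A(t_i)$ would put $t_i$ in the block of $\lambda(z)$. So the sum is $\asymp$ to the summand of largest absolute value and has the same sign. In particular, $X[Q]$ is weakly closed.

\begin{Lem}\label{lem:weak}
Let $f:X\to X'$ be a bijection between small weakly closed sets that commutes with $A$, is $\cT_0$-elementary on $X_P$, and is $(\Z,<,+)$-elementary on $X_Z$. Then $f$ is $\cT_1$-elementary. So is the union of $f$ with any small $\cT_0$-elementary extension of $f|_{X_P}$.
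\end{Lem}

\begin{proof}
We show that the maps $f$ as in the statement form a back-and-forth system. First extend $f|_{X_P}$ in any $\cT_0$-elementary way to $X_P\cup Q$, where $Q$ is small and as above. Send \eqref{eq:sum} to $f(z)+\sum_ic_iA(f(t_i))$. The largest summand is determined by the order $\prec$ on $\lambda(z),t_1,\dots,t_l$. Moreover $f$ commutes with $\lambda$, because it preserves the inequalities $A^-(v)<|z|\le A(v)$. So the extension preserves signs. It preserves residues because the $t_i$ are nonstandard. By quantifier elimination it is elementary on integers, so it is a map $X[Q]\to X'[f(Q)]$ in the system. This also reduces the second assertion to the first.

Now let $a$ be an integer. Closing off in $\omega$ steps, we find a small $Q$ such that $\lambda(z+ca)\in X[Q]$ for all $z\in X[Q]_Z$ and $c\in\Z$. By the previous paragraph we may assume $X=X[Q]$. Extend $f|_{X_Z}$ elementarily to $X_Z+\Z a$. The new domain is weakly closed. So is the new image, since the inequalities that determine $\lambda(z+ca)$ are preserved.
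\end{proof}

\begin{Lem}\label{lem:hull}
Let $X$ be small and weakly closed, and let $t$ be a node. Let $U$ be a finite set of nodes and $H$ a finite set of integers in $[0,A(t)]$. There is a small weakly closed $Y\supseteq X\cup U\cup H$ such that
\begin{enumerate}
\item every point of $Y\setminus X$ lies in the block of a node that is in $U$ or is $\preceq t$,
\item every $z\in Y_Z$ with $A(t)\ll z$ is $\asymp$ to an element of $X_Z$ or to a value of $A$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $Q$ be the union of the blocks in (1), and let $O$ be the convex subgroup generated by $A(t)$. An element of $X[Q]_Z+O$ either lies in $O$ or is $\asymp$ to an element of $X[Q]_Z$. As $\lambda(O)\subseteq Q$, the set $X_P\cup Q\cup(X[Q]_Z+O)$ is weakly closed and satisfies (1) and (2). It contains the smallest weakly closed set $Y\supseteq X\cup U\cup H$, which is small.
\end{proof}

\subsection{The structure $\cT$}
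A weakly closed set $X$ is \textbf{closed} if it is closed under $\dg$ and $\wedge$, and for every $x\in X_P$:
\begin{itemize}
\item[(a)] if $t\in X$ is a proper initial segment of $x$, then the child of $t$ towards $x$ is in $X$;
\item[(b)] for each $k\in\N$, the shortest initial segment of $x$ of rank at most $k$ is in $X$, if there is one.
\end{itemize}

\begin{Prop}\label{prop:bf}
Let $f:X\to X'$ be as in Lemma~\ref{lem:weak}. If $X$ and $X'$ are closed and $f$ commutes with $\dg$, then $f$ is $\cT$-elementary.
\end{Prop}

\begin{proof}
Say that a $\cT_1$-automorphism $g$ \emph{respects} a node $u$ if $g(\dg u)=\dg g(u)$. We claim that for every finite set $U$ of nodes outside $X$, some $\cT_1$-automorphism extends $f$ and respects all nodes in $U$. Given the claim, saturation lets us extend $f$ to any small closed superset of $X$ as a $\cT_1$-elementary map commuting with $\dg$. The image of such an extension is closed. So the maps in the statement form a back-and-forth system for $\cT$, which proves the proposition.

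Call a node \emph{hidden} if it is not in $X$ but is an initial segment of a point of $X$. By (a), neither the parent nor the grandparent of a hidden node is in $X$. As $X$ is closed under $\wedge$, distinct hidden nodes therefore have distinct grandparents. So we can enlarge $U$, keeping it finite, until it contains every hidden node that shares its grandparent with a member of $U$. List $U$ as $u_1,u_2,\dots$ so that the grandparents are $\prec$-nondecreasing, and so that a hidden node precedes all other nodes with the same grandparent.

By Lemma~\ref{lem:weak}, $f$ extends to a $\cT_1$-automorphism. Suppose that such an extension $g$ respects $u_1,\dots,u_{j-1}$. Let $u:=u_j$ have parent $w$ and grandparent $v$, both of which are nonstandard. It suffices to find a $\cT_1$-automorphism $g'$ that fixes $X$ pointwise, fixes $u_i$ and $\dg u_i$ for $i<j$, and is such that $g\circ g'$ respects $u$.

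\emph{Case 1: $u$ is hidden and has finite rank $k$.} By (b), $w$ also has rank $k$. Lemma~\ref{lem:rank}(1) gives $\dg u=A(v)/k$ and $\dg g(u)=A(g(v))/k$. So $g$ already respects $u$.

\emph{Case 2: $u$ is hidden and has rank $\infty$.} Set $e:=\dg u$ and $e^*:=g^{-1}(\dg g(u))$. By Lemma~\ref{lem:rank}(2), both are positive, are divisible by every positive $m\in\N$, and lie in
\[
G:=\{z:A^-(v)\ll z\ll A(v)\}.
\]
The set $G$ is a union of $\asymp$-classes and contains no value of $A$. It is disjoint from $X$, because $\lambda(G)=\{v\}$ and $v\notin X$.

By the choice of the listing, $\dg u_i\le A^-(v)$ for $i<j$. Apply Lemma~\ref{lem:hull} with $t$ the $\prec$-predecessor of $v$. We obtain a small weakly closed $Y\supseteq X$ that is disjoint from $G$ and contains $v$, $u$, and $u_i,\dg u_i$ for $i<j$. Every $z\in Y_Z$ is either $\ll$ both of $e,e^*$ or $\gg$ both. So the map $z+ce\mapsto z+ce^*$, for $z\in Y_Z$ and $c\in\Z$, preserves signs and residues. Each element of its domain or image lies in $G$ or is $\asymp$ to an element of $Y_Z$. Together with the identity on $Y_P$, it is thus a map between weakly closed sets as in Lemma~\ref{lem:weak}. Extend it to a $\cT_1$-automorphism $g'$. Then $g(g'(\dg u))=g(e^*)=\dg g(g'(u))$.

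\emph{Case 3: $u$ is not hidden.} We have $g(\dg u)\in W(g(v))$, and $g(\dg u)=A(g(v))$ if $w$ has rank $1$. So $g(w)$ has a child with digit $g(\dg u)$. Write this child as $g(u^*)$, where $u^*$ is a child of $w$. Set
\[
S:=X_P\cup\{u_1,\dots,u_{j-1}\}\cup\{t:t\preceq v\}.
\]
We show that $u$ and $u^*$ have the same $\cT_0$-type over $S$.

By the choice of the listing, a child of $w$ that is an initial segment of a member of $S$ lies in $X$ or among $u_1,\dots,u_{j-1}$. It is therefore respected by $g$. For any finite tuple $b$ of such children and any formula $\psi$ of $(\Z,<,+)$,
\begin{align*}
\psi(\fr u,\dg b,\dg u)&\iff\psi(\fr g(u^*),\dg g(b),\dg g(u^*))\\
&\iff\psi(\fr u^*,\dg b,\dg u^*).
\end{align*}
The first equivalence comes from applying $g$ to the integers. The second holds because $g$ preserves the relations \eqref{eq:local}. By Lemma~\ref{lem:labels}(1), $u$ and $u^*$ also have the same rank. So for every tuple $x$ from $S$, the tuples $(x,u)$ and $(x,u^*)$ have the same letters at the level of $u$. Their letters at all other levels agree because $u$ and $u^*$ have the same parent. Hence the types are equal.

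Apply Lemma~\ref{lem:hull} with $t=v$, the nodes $u_1,\dots,u_{j-1}$ and the integers $\dg u_1,\dots,\dg u_j$. Every point of the resulting set $Y$ is $\cT_0$-definable over $S$. By the second assertion of Lemma~\ref{lem:weak}, some $\cT_1$-automorphism $g'$ fixes $Y$ pointwise and sends $u$ to $u^*$. Then $g(g'(\dg u))=g(\dg u)=\dg g(g'(u))$.
\end{proof}

We now count coheirs, as Gurevich and Schmitt \cite{GS} do for ordered abelian groups.

\begin{Lem}\label{lem:countable}
Let $N$ be a small elementary substructure, let $b$ be an element, and let $X$ be the smallest closed set containing $N$ and $b$. Then $X_P\setminus N$ and $X_Z/N_Z$ are countable.
\end{Lem}

\begin{proof}
The set $N$ is closed. It suffices to check that one application of each closure operation preserves the two countability conditions. This is clear except for $\wedge$, (a) and $\lambda$.

Fix a point $y\notin N$. If $x,x'\in N$ and $y\wedge x$ is shorter than $y\wedge x'$, then $y\wedge x=x\wedge x'\in N$. So at most one meet of $y$ with a point of $N$ lies outside $N$. Similarly, if $t\in N$ is a proper initial segment of $y$, the child of $t$ towards $y$ is in $N$ unless $t$ is the longest such segment. Finally, at most one child of $y$ is an initial segment of a point of $N$, since otherwise $y$ would be a meet of points of $N$. This handles $\wedge$ and (a).

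If $z$ is $\asymp$ to an integer in $N$, then $\lambda(z)\in N$. Suppose that $z-z'\in N$ and that neither $z$ nor $z'$ is $\asymp$ to an integer in $N$. Then $z\asymp z'$, as otherwise one of them would be $\asymp z-z'$. So each coset of $N_Z$ contributes at most one new block under $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Suppose that a formula shatters a countably infinite set $I$ of elements of one sort. Let $N\supseteq I$ be an elementary substructure of size $2^{\aleph_0}$ containing parameters that cut out every subset of $I$. The ultrafilters on $I$ give $2^{2^{\aleph_0}}$ distinct types over $N$ that are finitely satisfiable in $I$.

For each of these types choose a realization $b$, and let $X$ be as in Lemma~\ref{lem:countable}. Choose a sequence $c=(c_i)_{i\in\N}$ in $X_P$ that covers $X_P\setminus N$, and a sequence $e=(e_i)_{i\in\N}$ that generates $X_Z$ over $N_Z$. Arrange that $b$ is $c_0$ or $e_0$, that $e_{3i+1}=A(c_i)$, and that $e_{3i+2}=\dg c_i$. By Proposition~\ref{prop:bf}, the type of $b$ over $N$ is determined by the $\cT_0$-type of $c$ over $N_P$ and the $(\Z,<,+)$-type of $e$ over $N_Z$.

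All elements of $X$ are definable over $N\cup\{b\}$. So $c$ and $e$ are definable over $N_0\cup\{b\}$ for some countable elementary substructure $N_0$ of $N$ that contains $I$. Their types over $N$ are then finitely satisfiable in $N_0$. There are $2^{\aleph_0}$ choices of $N_0$. For each, Fact~\ref{fact:coheir} and Proposition~\ref{prop:T0} leave at most $2^{\aleph_0}$ choices for the pair of types. This is a contradiction.
\end{proof}

\section{Embedding the tree, and Theorems A and B}\label{sec:line}

\subsection{Passing to the real line}
The following criterion uses the method of Friedman and Miller \cite{FM} for expansions by sparse sets.

\begin{Prop}\label{prop:transfer}
Let $\mathcal M$ be an o-minimal expansion of $(\R,<,+,0,1)$, and let $E\subseteq\R$ be nonempty. Then $(\mathcal M,E)$ is NIP provided that
\begin{enumerate}
\item the induced structure on $E$ is NIP, and
\item for every $f:\R^{m+k}\to\R$ that is $\emptyset$-definable in $\mathcal M$, there are finitely many such functions $g_i$ with $\cl(f(b,E^k))\subseteq\bigcup_ig_i(b,E^k)$ for all $b\in\R^m$.
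\end{enumerate}
\end{Prop}

\begin{proof}
Up to equivalence, the bounded formulas include the atomic ones and are closed under Boolean operations. By Fact~\ref{fact:CS} it suffices to show that $\exists t\,\chi(t,b)$ is equivalent to a bounded formula whenever $\chi$ is bounded.

Let $\chi$ be obtained from the $\mathcal M$-formula $\psi(t,b,y)$ by quantifying $y_1,\dots,y_k$ over $E$. By o-minimality there are $\emptyset$-definable functions $f_0,\dots,f_l$ such that every boundary point of $\{t:\psi(t,b,y)\}$ is one of the values $f_j(b,y)$. Set $Z_b:=\bigcup_j\cl(f_j(b,E^k))$. On each component of $\R\setminus Z_b$, the set $\{y\in E^k:\psi(t,b,y)\}$ does not depend on $t$. Hence neither does the truth value of $\chi(t,b)$.

So if $\chi(t,b)$ has a solution, it has one of the form $(z+z')/2+c$ with $z,z'\in Z_b$ and $c\in\{-1,0,1\}$. By (2), $z=g_i(b,e)$ and $z'=g_{i'}(b,e')$ for some $e,e'\in E^k$ and functions $g_i,g_{i'}$ from a fixed finite list. Thus $\exists t$ can be replaced by a finite disjunction and quantifiers over $E$.
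\end{proof}

We return to the standard tree $T$. Fix positive integers $G_2,G_3,\dots$, and set
\[
\varepsilon_1:=1,\qquad\varepsilon_n:=\frac{\varepsilon_{n-1}}{2nB_nC_nG_n}\quad(n\ge2).
\]
For $x\in P$ let $\pi(x):=\sum_{2\le n\le|x|}\dg(x|_n)\,\varepsilon_n$, and set $E:=\pi([T])$. Digits at level $l$ are at most $B_lC_l$. For $n\ge1$ we have
\begin{equation}\label{eq:tail}
\sum_{l>n}B_lC_l\varepsilon_l\le\frac{\varepsilon_n}{(n+1)G_{n+1}},
\end{equation}
because each term of the sum is at most half of the preceding one. It follows that $\pi$ maps $T_n$ injectively into $\varepsilon_n\Z$, and $[T]$ homeomorphically onto $E\subseteq[0,1]$. So $E$ is compact and $\dim E=0$.

\begin{Thm}\label{thm:E}
$(\R,<,+,E)$ is NIP.
\end{Thm}

\begin{proof}
We apply Proposition~\ref{prop:transfer} to $\mathcal M=(\R,<,+,0,1)$. Every $\emptyset$-definable function agrees at each point with one of finitely many $\Q$-affine functions. As $E$ is compact, (2) follows.

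By quantifier elimination, the induced structure on $E$ is generated by the relations $c_0+\sum_{j=1}^kc_jy_j>0$ with $c_j\in\Z$. For $x\in[T]^k$,
\[
c_0+\sum_jc_j\pi(x_j)=c_0+\sum_{n\ge2}s_n\varepsilon_n,\qquad\text{where }s_n:=\sum_jc_j\dg(x_j|_n).
\]
Let $n_0:=2+\sum_j|c_j|$. For $n\ge n_0$ the partial sum up to $n$ lies in $\varepsilon_n\Z$, and by \eqref{eq:tail} the remainder has absolute value less than $\varepsilon_n$. If the partial sum up to $n_0$ is nonzero, it therefore gives the sign of the whole sum. This partial sum depends only on the nodes $x_j|_{n_0}$, for which there are finitely many possibilities. If it is zero, the sign is that of the first nonzero $s_n$ with $n>n_0$, and is zero if there is none. These conditions are definable in $\cT$. So $\cT$ interprets the induced structure, and (1) follows from Theorem~\ref{thm:T}.
\end{proof}

\subsection{The size of $E$}

\begin{Lem}\label{lem:size}
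\begin{enumerate}
\item For every choice of the $G_n$ and every $a\in\N$, $\dimA E^a=a$.
\item Let $0<\beta\le1$ and $G_n:=\lceil B_{n-1}^{1/\beta-1}\rceil$. Then $E$ carries a probability measure $\mu$ such that $\mu(I)\le\gamma(t)t^\beta$ for all intervals $I$ of sufficiently small length $t>0$. Moreover, for arbitrarily small $t$ the set $E$ is covered by at most $\gamma(t)t^{-\beta}$ intervals of length $t$.
\end{enumerate}
\end{Lem}

\begin{proof}
A node in $T_{n-1}$ of rank $\infty$ has at least $B_n$ children with consecutive digits. Choose a branch through each of $B_n$ such children. By \eqref{eq:tail} their images are $\varepsilon_n/2$-separated and lie in an interval of length $B_n\varepsilon_n$. As $B_n\to\infty$, taking products gives (1).

For (2), set $m_n:=(B_1\cdots B_n)^{-1}$ and $t_n:=m_n^{1/\beta}\le1/B_n$. Then
\[
t_n^{\beta-1}\le G_2\cdots G_{n+1}\le2^nt_n^{\beta-1}.
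\]
Since $m_n/\varepsilon_n=\prod_{l=2}^n2lC_lG_l$, we get for $n\ge2$ that
\begin{equation}\label{eq:scales}
m_n/\varepsilon_n\le D_nt_{n-1}^{\beta-1},\qquad\varepsilon_n/G_{n+1}\le t_n.
\end{equation}
By Lemma~\ref{lem:rank}(4), $T$ has a subtree in which each node of length $n-1$ has exactly $B_n$ children. Let $\mu$ be the image under $\pi$ of the measure on its branches that gives mass $m_n$ to each of its nodes of length $n$.

Let $I$ have length $t$, where $t_n\le t<t_{n-1}$ and $n\ge3$. The branches through $u\in T_n$ are mapped into $[\pi(u),\pi(u)+\varepsilon_n)$, and $I$ meets at most $t/\varepsilon_n+2$ of these disjoint intervals. By \eqref{eq:scales} and \eqref{eq:growth},
\[
\mu(I)\le(t/\varepsilon_n+2)m_n\le(D_n+2)t^\beta\le\gamma(t)t^\beta.
\]
By \eqref{eq:tail} and \eqref{eq:scales}, $E$ is covered by $|T_n|$ intervals of length $t_n$. Finally,
\[
|T_n|\le\prod_{l=2}^nB_lC_l\le D_n/m_n\le\gamma(t_n)t_n^{-\beta}.\qedhere
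\]
\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
Take $\gamma(t):=\log(1/t)$ and
\[
X:=[0,1]^d\times E^{a-d}\times\{0\}^{n-a}.
\]
Then $X$ is compact, $\dim X=d$, and $(\R,<,+,X)$ is NIP by Theorem~\ref{thm:E}. As $X$ contains $E^a\times\{0\}^{n-a}$, Lemma~\ref{lem:size}(1) gives $\dimA X=a$. It remains to choose the $G_l$ so that $\dimH X=s$.

If $s>d$, apply Lemma~\ref{lem:size}(2) with $\beta:=(s-d)/(a-d)$. The product of Lebesgue measure on $[0,1]^d$ with $a-d$ copies of $\mu$ gives mass at most $\gamma(t)^{a-d}t^s$ to sets of small diameter $t$. So $\dimH X\ge s$. For arbitrarily small $t$, the set $X$ is covered by $O(\gamma(t)^{a-d}t^{-s})$ cubes of side $t$. So $\dimH X\le s$.

If $s=d$, take $G_{l+1}:=|T_l|^l$. By \eqref{eq:tail}, $X$ is covered by $|T_l|^{ld+a-d}$ cubes of side $|T_l|^{-l}$. Letting $l\to\infty$ gives $\dimH X=d$.
\end{proof}

\begin{proof}[Proof of Theorem B]
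Suppose (iii). Then there is a $c$ such that $h(t)\le ct^n$ for arbitrarily small $t$. Covering by cubes with these side lengths shows that $\mathcal H^h$ is at most $c$ times Lebesgue measure. So a set $X$ as in (i) has positive Lebesgue measure. It has empty interior because $\dim X<n$. Hence (i) follows from Fact~\ref{fact:null}. Clearly (i) implies (ii).

Suppose (iii) fails. Then $\gamma(t):=h(t)^{1/n}/t$ tends to infinity as $t\to0$. Take $E$ and $\mu$ from Lemma~\ref{lem:size}(2) with $\beta=1$. The product measure $\mu^n$ gives mass at most $h(t)$ to sets of small diameter $t$, so $\mathcal H^h(E^n)\ge1$. The compact set $X:=[0,1]^d\times E^{n-d}$ contains $E^n$ and has topological dimension $d$. By Theorem~\ref{thm:E}, $(\R,<,+,X)$ is NIP. Thus (ii) fails.
\end{proof}

\section{The real field and Theorem C}\label{sec:field}

We use the same tree, for any $\gamma$, with a much sparser embedding. Let $v_1\prec v_2\prec\cdots$ enumerate $T$, and set $a_m:=2^{-m!}$. For $x\in[T]$ let
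\[
\tau(x):=\sum_{v_m\sqsubseteq x}a_m,
\]
and set $F:=\tau([T])$. As $\sum_{l>m}a_l<2a_{m+1}\le a_m$, the map $\tau$ is a homeomorphism onto $F$. So $F$ is compact and nowhere dense, and it is uncountable by Lemma~\ref{lem:rank}(4). Theorem C follows from Proposition~\ref{prop:transfer} and the next two lemmas.

\begin{Lem}
The structure induced on $F$ by the real field is NIP.
\end{Lem}

\begin{proof}
Let $p\in\Z[y_1,\dots,y_k]$ have degree at most $D$. By quantifier elimination and Proposition~\ref{prop:T0}, it suffices to show that
\[
\{x\in[T]^k:p(\tau(x_1),\dots,\tau(x_k))>0\}
\]
is regular. Let $\Pi$ be the finite set of polynomials obtained from $p$ by repeatedly applying the directional derivatives $\partial_w$ with $w\in\{0,1\}^k$, including $p$ itself. Given $x\in[T]^k$, let $w_m\in\{0,1\}^k$ indicate which $x_j$ extend $v_m$, and set $z_m:=\sum_{l\le m}a_lw_l$.

We have $z_m\in(a_m\Z\cap[0,1])^k$. So for $r\in\Pi$, either $r(z_m)=0$ or $|r(z_m)|\ge a_m^D$. Consider the expansion
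\[
r(z_{m+1})=\sum_{i=0}^D\frac{a_{m+1}^i}{i!}\,(\partial_{w_{m+1}}^ir)(z_m).
\]
As $a_{m+1}=a_m^{m+1}$, there is an $m_0$, depending only on $p$, such that for $m\ge m_0$ the first nonzero term determines the sign of this sum. After increasing $m_0$, if $m\ge m_0$ and $p(z_m)\ne0$, then $p(\lim_lz_l)$ has the sign of $p(z_m)$. Hence the sign of $p(\tau(x_1),\dots,\tau(x_k))$ is the eventual sign of $p(z_m)$.

For $m\ge m_0$, the signs of the members of $\Pi$ at $z_{m+1}$ are a fixed function of their signs at $z_m$ and of $w_{m+1}$. They do not change when $w_{m+1}=0$. The list of nonzero vectors $w_m$ with $v_m\in T_n$ is determined by the lexicographic order and the equalities among $x_1|_n,\dots,x_k|_n$. A finite automaton reading the $0$-trace of $x$ can keep track of this order, and hence of the signs at the end of each level. So the eventual sign of $p$ is a monadic second-order property of the trace.
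\end{proof}

The next argument follows the analysis of definable functions on sparse Cantor sets by Friedman, Kurdyka, Miller and Speissegger \cite{FKMS}.

\begin{Lem}
The real field and $F$ satisfy condition (2) of Proposition~\ref{prop:transfer}.
\end{Lem}

\begin{proof}
Let $f$ be $\emptyset$-definable. For each $l\le k$ and $u=(u_1,\dots,u_l)$ with $u_j\in\{-1,0,1\}^k$, set
\[
g_u(b,y):=\lim_{t_1\to0^+}\cdots\lim_{t_l\to0^+}f(b,y+t_1u_1+\dots+t_lu_l),
\]
replacing an infinite limit by $0$ at each stage. These are finitely many $\emptyset$-definable functions. Let $s\in\cl(f(b,F^k))$. We show that $s\in g_u(b,F^k)$ for some $u$.

Pass to a nonprincipal ultrapower over $\N$, and choose $y^*$ in the extension of $F^k$ such that $f(b,y^*)$ is infinitely close to $s$. Let $y\in F^k$ be the standard part of $y^*$. Then $y^*-y$ is an internal sum $\sum_ma_mw_m$ with $w_m\in\{-1,0,1\}^k$. Since $\tau$ is a homeomorphism, $w_m=0$ for all standard $m$.

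Let $m_1<\dots<m_l$ be the indices $m$ for which $w_m$ is not in the span of the earlier vectors, and set $u_j:=w_{m_j}$. Each $w_m$ is a linear combination of the $u_j$ with $m_j\le m$, and the coefficients are bounded in terms of $k$. Therefore
\[
y^*=y+\xi_1u_1+\dots+\xi_lu_l,
\]
where $\xi_j/a_{m_j}$ is infinitely close to $1$. Thus $\xi_1$ is a positive infinitesimal, and $0<\xi_{j+1}<\xi_j^N$ for all $N\in\N$. So $\xi_j$ is smaller than every positive element of the real closure of $\R(\xi_1,\dots,\xi_{j-1})$. A semialgebraic condition over that field which holds at $\xi_j$ consequently holds for all sufficiently small $t_j>0$. For $j=l,\dots,1$ in turn, we may therefore replace $\xi_j$ by the limit $t_j\to0^+$, and the value stays infinitely close to $s$. Hence $g_u(b,y)=s$.
\end{proof}

\end{document}
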